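\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\mbal{\boldsymbol{\mathit{mba}\ell}}
\newcommand{\F}{\mathfrak F}
\newcommand{\RR}{\mathbb R}
\newcommand{\lit}{\mathrm{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Sahlqvist theorem with feedback]{A Sahlqvist Theorem with Feedback for Rings of Continuous Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B45; 03B50; 54C30; 06F25; 55S36; 57S17}
\keywords{Sahlqvist correspondence, canonicity, $\ell$-algebra, compact Hausdorff frame, spectral radius, Borsuk--Ulam theorem}

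\begin{document}

\begin{abstract}
Bezhanishvili, Carai, and Morandi extended Gelfand duality to compact Hausdorff spaces with a continuous relation, and asked for a Sahlqvist type correspondence for the resulting category $\mbal$ of modal $\ell$-algebras. We prove such a theorem, in a form that has no two-valued counterpart. The classical theorems on Sahlqvist and inductive formulas forbid a variable to depend on itself. We allow circular dependencies and measure their strength by a nonnegative matrix. Our main result states that all identities with a given matrix are canonical and correspond to first-order conditions iff its spectral radius is at most $1$. The classical theory is the case of radius $0$, while at radius $1$ a single identity can define an elementary class that no modal formula defines.

We also characterize the canonical identities of this shape for arbitrary radius, and extend the theorems of Fine and Goldblatt--Thomason to $\mbal$. Finally, we show that topology obstructs a general transfer of classical correspondences. There is a canonical first-order definable formula whose real-valued validity on finite polyhedra is undecidable, and the existence of a fixed point for actions of a finite group $G$ is expressed by finitely many identities iff $G$ is perfect.
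\end{abstract}

\maketitle

\section{Introduction}

Sahlqvist's theorem \cite{Sah75} is the central result of modal correspondence theory. It describes a syntactic class of formulas that define first-order properties of Kripke frames and are canonical, in the sense that their validity passes from a descriptive frame to the underlying Kripke frame. Goranko and Vakarelov \cite{GV06} extended it to inductive formulas, on which the algorithmic theory is based (see, e.g., \cite{CP12}). In these proofs one assigns to each variable the least value that the antecedent permits. This value may depend on other variables, but the dependencies must be acyclic. If cycles are allowed, as in L\"ob's axiom $\Box(\Box p\to p)\to\Box p$, then both conclusions fail, and what remains is a correspondent in fixed-point logic \cite{vB06,GV06}.

In \cite{BCM22}, Bezhanishvili, Carai, and Morandi replaced descriptive frames by compact Hausdorff frames, and clopen sets by continuous real-valued functions. This gave a dual adjunction with the category $\mbal$ of modal bounded archimedean $\ell$-algebras. They found identities expressing seriality, reflexivity, transitivity, and symmetry, and named a Sahlqvist type correspondence as the final goal of this theory \cite[Sec.~8]{BCM22}. Sahlqvist theorems for compact Hausdorff frames were known when variables range over subsets \cite{BBH15,BS17,Zha17}, and frame definability has been studied for finitely many truth values \cite{Teh16,BCN23}. These results do not cover identities that use the arithmetic of $\RR$.

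The aim of this paper is to prove a Sahlqvist theorem for $\mbal$, and to show that over the reals acyclicity is no longer the right hypothesis. We consider \emph{recursive identities}. They have the shape of inductive formulas, but may contain arbitrary increasing connectives and arbitrary cycles. Such an identity has a \emph{gain matrix} $M$, whose entry $M_{pq}$ bounds how much $p$ must be raised to make up for raising $q$. Our main result (Theorem~\ref{thm: main}) is that if the spectral radius $\rho(M)$ is at most $1$, then the identity is canonical and corresponds to a set of first-order sentences. For rational data these sentences can be computed.

The acyclic case, in which $\rho(M)=0$, yields a single sentence and contains all classical Sahlqvist and inductive correspondences. Cycles add expressive power. For example, the identity $\Box(a-\Diamond a)\le0$ says that each set $R[x]$ contains arbitrarily long paths, and no modal formula says this.

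The bound cannot be improved for any matrix. Whenever $\rho(M)>1$, some identity with gain matrix $M$ is neither canonical nor first-order definable (Theorem~\ref{thm: threshold}). Individual identities of larger gain may still be canonical, and we determine which ones are. A recursive identity is canonical iff it has a first-order correspondent, iff it is equivalent to a set of its acyclic unrollings (Theorem~\ref{thm: converse}).

We then turn to arbitrary first-order conditions. Every elementary class closed under the three standard frame constructions is defined in $\mbal$ by a set of identities (Theorem~\ref{thm: Fine}). One might expect that a condition defined by one canonical formula needs only one identity, namely the formula itself read over the reals. Both expectations fail for topological reasons. The real-valued reading can encode an undecidable problem of homotopy theory (Theorem~\ref{thm: undecidable}). Moreover, the existence of a fixed point for a finite group $G$, which classically is always expressed by one formula, needs infinitely many identities unless $G$ is perfect (Theorem~\ref{thm: perfect}).

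\section{Identities and frames}\label{sec: prelim}

We assume familiarity with basic modal logic \cite{BRV01}. Frames are nonempty and algebras are nontrivial. For a Kripke frame $\F=(X,R)$, let $B(\F)$ be the $\ell$-algebra of bounded real-valued functions on $X$, together with the operator
\[
(\Box f)(x)=\begin{cases}\inf fR[x] & \text{if } R[x]\ne\varnothing,\\ 1 & \text{otherwise.}\end{cases}
\]
We call $x$ a \emph{dead end} if $R[x]=\varnothing$. The dual operator $\Diamond f=1-\Box(1-f)$ has value $0$ at dead ends and $\sup fR[x]$ at all other points $x$.

A \emph{compact Hausdorff frame} is a frame on a compact Hausdorff space such that each $R[x]$ is closed and $R^{-1}$ preserves both closed and open sets. It follows that $R$ is closed in $X\times X$ and that the dead ends form a clopen set. For the axioms of $\mbal$ we refer to \cite[Sec.~3]{BCM22}. The calculations given there show that $B(\F)\in\mbal$ for every Kripke frame $\F$. We need the following part of the duality.

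\begin{theorem}[{\cite[Secs.~3--5]{BCM22}}]\label{thm: duality}
If $\F$ is a compact Hausdorff frame, then the continuous functions form a subalgebra $C(\F)$ of $B(\F)$. Each $A\in\mbal$ has a dual compact Hausdorff frame $A_*$, and embeds in $C(A_*)$ as a uniformly dense subalgebra. Moreover, $C(\F)_*\cong\F$.
\end{theorem}

\emph{Terms} are built from variables and real constants using $+,\cdot,\wedge,\vee,\Box$. We identify terms that agree in all $B(\F)$, and regard $s\le t$ as the identity $s\vee t=t$. A \emph{valuation} $v$ on $\F$ assigns an element of $B(\F)$ to each variable, and $t(v)$ is the resulting value of $t$. Valuations are ordered pointwise and compared in the sup norm. A \emph{$c$-valuation} is one with values in $[-c,c]$. The \emph{truncation at $c$} of an identity is obtained by substituting $(p\vee-c)\wedge c$ for each variable $p$. It says that the identity holds for $c$-valuations.

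\begin{remark}\label{rem: Lipschitz}
An induction on terms shows that each term is bounded and Lipschitz on $c$-valuations, with constants that do not depend on the frame. In particular, $A$ and $C(A_*)$ satisfy the same identities.
\end{remark}

\begin{definition}
\begin{enumerate}
\item[]
\item An identity is \emph{canonical} if for each compact Hausdorff frame $\F$, it holds in $B(\F)$ whenever it holds in $C(\F)$.
\item A set $\Sigma$ of first-order sentences about $R$ is a \emph{correspondent} of an identity if for each Kripke frame $\F$ the identity holds in $B(\F)$ iff $\F\models\Sigma$, and for each $A\in\mbal$ it holds in $A$ iff $A_*\models\Sigma$.
\end{enumerate}
\end{definition}

The terminology agrees with \cite{BMO18}, where the bounded functions on the Yosida space of $A$ are shown to form the canonical extension of $A$. By Theorem~\ref{thm: duality} and Remark~\ref{rem: Lipschitz}, an identity has a correspondent iff it is canonical and its Kripke frames form an elementary class.

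A \emph{connective} is a term $g(u_1,\dots,u_k)$, $k\ge0$, in which no variable lies in the scope of $\Box$. At each point $z$ of a frame it defines a continuous semialgebraic function $g^z:\RR^k\to\RR$. A variable-free term takes finitely many values, each on a first-order definable set, and on a compact Hausdorff frame these sets are clopen. Thus, there are finitely many possibilities for $g^z$, and on a compact Hausdorff frame $g^z$ is locally constant in $z$.

\begin{definition}
\begin{enumerate}
\item[]
\item A connective $g$ is \emph{increasing} if every $g^z$ is order preserving.
\item A term is \emph{positive} if it is built from variables using increasing connectives, $\Box$, and $\Diamond$.
\item A term is \emph{negative} if it has the form $t(-p_1,\dots,-p_n)$ with $t(p_1,\dots,p_n)$ positive.
\end{enumerate}
\end{definition}

Examples of increasing connectives are $u\wedge v$, $u\vee v$, $u+v$, $u^3$, $u^+v^+$, and $u(1-\Box0)+v\Box0$. If $t$ is positive, then $-t$ is negative. This follows by induction from $-\Box t=\Diamond(1-t)-1$ and $-\Diamond t=\Box(1-t)-1$.

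The next lemma is the real-valued form of Esakia's lemma, which underlies the topological proof of Sahlqvist's theorem \cite{SV89}. We abbreviate upper and lower semicontinuous by usc and lsc.

\begin{lemma}\label{lem: Esakia}
Let $\F$ be a compact Hausdorff frame, and let $v$ be the pointwise infimum of a down-directed family $(v_i)$ of usc $c$-valuations.
\begin{enumerate}
\item If $t$ is positive, then each $t(v_i)$ is usc and $t(v)=\inf_i t(v_i)$.
\item If $t$ is negative, then each $t(v_i)$ is lsc and $t(v)=\sup_i t(v_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We use induction on $t$. The case of a connective $g$ holds because $g^z$ is continuous, order preserving, and locally constant in $z$. For $\Box$ and $\Diamond$ we may disregard the clopen set of dead ends. If $f$ is usc, then $\{\Box f<\lambda\}=R^{-1}[\{f<\lambda\}]$ is open. Since $f$ attains its supremum on $R[x]$, the set $\{\Diamond f\ge\lambda\}=R^{-1}[\{f\ge\lambda\}]$ is closed. Clearly $\Box$ commutes with infima. Let $(f_i)$ be a down-directed family of usc functions with $\Diamond f_i(x)\ge\lambda$ for all $i$. The closed sets $R[x]\cap\{f_i\ge\lambda\}$ are nonempty and down-directed, so they have a common point. Thus, $\Diamond(\inf_if_i)(x)\ge\lambda$.

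(2). Apply (1) to the positive term $-t$.
\end{proof}

\section{Recursive identities}\label{sec: recursive}

In this section we define the identities to which our theorem applies. They are modeled on the regular formulas of \cite{GV06}.

\begin{definition}
\begin{enumerate}
\item[]
\item A \emph{box term} with \emph{head} $p$ is a term
\[
\beta=g_0\bigl(\Box g_1(\cdots\Box g_k(p,\bar N_k)\cdots,\bar N_1),\bar N_0\bigr),
\]
where $k\ge0$, the $g_l$ are increasing connectives, and the $\bar N_l$ are possibly empty tuples of negative terms. The entries of these tuples are the \emph{side terms} of $\beta$.
\item A \emph{recursive term} is built from box terms and negative terms, called its \emph{leaves}, using increasing connectives and $\Diamond$. We regard this decomposition as part of the data.
\item A \emph{recursive identity} is an identity $s\le0$ with $s$ a recursive term.
\item A recursive term or identity is \emph{acyclic} if its variables can be listed as $p_1,\dots,p_n$ so that the side terms of each box leaf with head $p_i$ involve only $p_1,\dots,p_{i-1}$.
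\end{enumerate}
\end{definition}

If $s$ is recursive and $t$ is positive, then $s\le t$ is the recursive identity $s+(-t)\le0$, with $-t$ as an additional leaf. In this way the four identities of \cite[Sec.~7]{BCM22} are acyclic.

\begin{notation}
Let $\beta$ be a box term as above. We write $\beta[f;v]$ for its value when the head is interpreted as $f$ and the side terms are evaluated under $v$. Thus, $\beta(v)=\beta[v(p);v]$. For a path $\pi=(z_0Rz_1R\cdots Rz_l)$ with $l\le k$, let $\beta^v_\pi:\RR\to\RR$ be the composite $h_0\circ\dots\circ h_l$, where
\[
h_j(\lambda)=g_j^{z_j}\bigl(\lambda,\bar N_j(v)(z_j)\bigr).
\]
We call $\pi$ \emph{full} if $l=k$, and \emph{blocked} if $l<k$ and $z_l$ is a dead end.
\end{notation}

The number $\beta_\pi^v(\lambda)$ is continuous and order preserving in $\lambda$, and order reversing in $v$. Since each $h_j$ commutes with infima of nonempty bounded sets,
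\begin{equation}\label{eq: paths}
\beta[f;v](y)=\inf\Bigl(\{\beta^v_\pi(f(z_k))\mid\pi\text{ full}\}\cup\{\beta^v_\pi(1)\mid\pi\text{ blocked}\}\Bigr),
\end{equation}
where $\pi$ ranges over paths starting at $y$. In particular, $\beta[f;v]$ preserves binary meets in $f$.

\begin{definition}\label{def: gain}
Let $s$ be a recursive term, and let $M$ be a square matrix with entries in $[0,\infty]$, indexed by the variables of $s$.
\begin{enumerate}
\item $M$ is a \emph{gain matrix} of $s$ if for each box leaf $\beta$ with head $p$ and each $q$ with $M_{pq}<\infty$ we have
\[
\beta^{v'}_\pi(\lambda+M_{pq}\delta)\ge\beta^v_\pi(\lambda)
\]
for all frames, valuations $v$, full paths $\pi$, and reals $\lambda$ and $\delta\ge0$. Here $v'$ is obtained from $v$ by adding $\delta$ to $v(q)$.
\item The \emph{spectral radius} $\rho(M)$ is the supremum of the spectral radii of the real matrices $M'$ with $0\le M'\le M$. For real $M$ this is the usual spectral radius.
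\end{enumerate}
\end{definition}

\begin{example}\label{ex: gain}
\begin{enumerate}
\item[]
\item An acyclic term has the gain matrix with $\infty$ below the diagonal and $0$ elsewhere. Its spectral radius is $0$.
\item For a leaf $N_0+\Box(N_1+\dots+\Box(N_k+p)\cdots)$, the condition holds if $M_{pq}$ is at least the sum of the Lipschitz constants of $N_0,\dots,N_k$ in $q$. Since $\Box$, $\Diamond$, $\wedge$, and $\vee$ are nonexpansive, bounds for these can be read off from the coefficients. For instance,
\[
\Box(a-3\Diamond b)\wedge\Box(b-\tfrac13\Box a)\quad\text{has gain matrix}\quad\begin{pmatrix}0&3\\ \tfrac13&0\end{pmatrix},
\]
of spectral radius $1$.
\item If the implications in L\"ob's axiom are read as in {\L}ukasiewicz logic, we obtain $\Box(1\wedge(1-\Box a+a))\le\Box a$. This identity has gain matrix $(1)$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem: witnesses}
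Let $s$ be a recursive term with leaves $t_1,\dots,t_m$, listed by occurrence, and let $s(v)(x)>\lambda$. There are points $y_1,\dots,y_m$ and $\delta>0$ such that $s(w)(x)>\lambda$ for every valuation $w$ satisfying $t_j(w)(y_j)>t_j(v)(y_j)-\delta$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $s$. For a leaf take $y_1=x$. If $s=g(s_1,\dots,s_k)$, then by continuity there are $\lambda_i<s_i(v)(x)$ with $g^x(\lambda_1,\dots,\lambda_k)>\lambda$, and we apply the hypothesis to each $s_i$ and $\lambda_i$. Let $s=\Diamond s'$. If $x$ is a dead end, then $s(w)(x)$ does not depend on $w$. Otherwise apply the hypothesis at a point $x'\in R[x]$ with $s'(v)(x')>\lambda$.
\end{proof}

\section{Acyclic identities}\label{sec: acyclic}

In this section we adapt the method of minimal valuations \cite{Sah75,SV89,GV06} to the reals. Fix an acyclic term $s$ with variables $p_1,\dots,p_n$ and leaves $t_1,\dots,t_m$.

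\begin{definition}
Let $\F=(X,R)$ be a Kripke frame, $c>0$, $\bar y\in X^m$, and $\bar r\in\RR^m$. We define the \emph{minimal valuation} $w=w[c,\bar y,\bar r]$ successively on $p_1,\dots,p_n$. Let $t_j=\beta$ be a box leaf with head $p_i$, and let $\pi$ be a full path for $\beta$ starting at $y_j$. By acyclicity, $\beta^w_\pi$ is already defined. Let $\mu_j(\pi)$ be the least $\lambda\in[-c,c]$ with $\beta^w_\pi(\lambda)\ge r_j$, or $c$ if there is none. Let $w(p_i)(z)$ be the supremum of $-c$ and all such $\mu_j(\pi)$ for which $\pi$ ends at $z$.
\end{definition}

\begin{lemma}\label{lem: minimal}
If $s(v)(x)>0$ for a $c$-valuation $v$, then there are $\bar y$ and $\bar r$ with $s(w[c,\bar y,\bar r])(x)>0$.
\end{lemma}

\begin{proof}
Choose $\bar y$ by Lemma~\ref{lem: witnesses}, and put $r_j=t_j(v)(y_j)$. Suppose that $w\le v$ on $p_1,\dots,p_{i-1}$, and let $t_j=\beta$ be a box leaf with head $p_i$. If $\pi$ is a full path from $y_j$ to $z$, then by \eqref{eq: paths},
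\[
\beta^w_\pi(v(p_i)(z))\ge\beta^v_\pi(v(p_i)(z))\ge r_j.
\]
Therefore, $\mu_j(\pi)\le v(p_i)(z)$ and $\beta^w_\pi(\mu_j(\pi))\ge r_j$. If $\pi$ is blocked, then $\beta^w_\pi(1)\ge\beta^v_\pi(1)\ge r_j$. It follows that $w(p_i)\le v(p_i)$ and $t_j(w)(y_j)\ge r_j$. By induction, $w\le v$. Hence, $t_j(w)(y_j)\ge r_j$ for the negative leaves as well, and Lemma~\ref{lem: witnesses} applies.
\end{proof}

A \emph{table} is a finite list of pairs $(\varphi_e,h_e)$, where the $\varphi_e(z,\bar y)$ are mutually exclusive and exhaustive first-order formulas, and the $h_e(c,\bar r)$ are semialgebraic functions. For each frame and each choice of $c,\bar y,\bar r$, it describes the function whose value is $h_e(c,\bar r)$ at the points $z$ satisfying $\varphi_e$.

\begin{lemma}\label{lem: tables}
For each term $t(p_1,\dots,p_n)$ there is a table describing $t(w[c,\bar y,\bar r])$.
\end{lemma}

\begin{proof}
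Functions described by tables are closed under the pointwise operations, by passing to common refinements. They are closed under $\Box$: we distinguish cases according to the set $E$ of those $e$ for which some successor satisfies $\varphi_e$, and the value is $\min_{e\in E}h_e$, or $1$ if $E=\varnothing$.

It remains to find a table for $w(p_i)$, given tables for the earlier variables. Choose one list of cases that serves for all side terms of the box leaves with head $p_i$, and for all variable-free subterms of their connectives. Then $\mu_j(\pi)$ is a semialgebraic function of $(c,\bar r)$ determined by $j$ and the sequence of cases along $\pi$. The existence of a path from $y_j$ to $z$ with a given sequence of cases is first-order. Distinguishing cases according to which sequences occur for which $j$ gives the required table.
\end{proof}

\begin{lemma}\label{lem: usc}
On a compact Hausdorff frame every minimal valuation is usc.
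\end{lemma}

\begin{proof}
Suppose that $w(p_1),\dots,w(p_{i-1})$ are usc, and let $t_j$ be a box leaf with head $p_i$. Its side terms are lsc by Lemma~\ref{lem: Esakia}, and take finitely many values by Lemma~\ref{lem: tables}. Therefore, each point $z$ has a neighborhood on which no side term is smaller than it is at $z$, and on which the connectives of $t_j$ define the same functions as at $z$. Raising side terms cannot raise $\mu_j$. Thus, $\mu_j$ is usc on the space of full paths starting at $y_j$, which is compact because $R$ is closed. For $\lambda>-c$, the set $\{w(p_i)\ge\lambda\}$ consists of the endpoints of the paths in the compact sets $\{\mu_j\ge\lambda\}$, and hence is closed.
\end{proof}

\begin{lemma}\label{lem: continuous}
Let $\F$ be a compact Hausdorff frame. If $s(v)(x)>0$ for an usc $c$-valuation $v$, then the same holds for a continuous $c$-valuation.
\end{lemma}

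\begin{proof}
We replace $v(p_n),\dots,v(p_1)$ in this order. Suppose that $v(p_h)$ is continuous for all $h>i$. The continuous $f$ with $v(p_i)\le f\le c$ form a down-directed family with infimum $v(p_i)$. Let $v_f$ be $v$ with $v(p_i)$ replaced by $f$. Choose $\bar y$ and $\delta$ by Lemma~\ref{lem: witnesses}. It is enough to show that for each $j$, the inequality $t_j(v_f)(y_j)>t_j(v)(y_j)-\delta$ holds for all sufficiently small $f$.

For a negative leaf this is Lemma~\ref{lem: Esakia}(2). Let $t_j$ be a box leaf with head $p_h$. If $h\le i$, then its side terms do not involve $p_i$, so $t_j(v_f)\ge t_j(v)$. If $h>i$, replace the head by $-q$, where $q$ is a new variable interpreted as the continuous function $-v(p_h)$. This makes $t_j$ a negative term, so Lemma~\ref{lem: Esakia}(2) applies again.
\end{proof}

\begin{theorem}\label{thm: acyclic}
Every acyclic identity, and every truncation of one, is canonical and has a correspondent consisting of one sentence. If all constants are rational, then this sentence can be computed.
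\end{theorem}

\begin{proof}
Canonicity follows from Lemmas~\ref{lem: minimal}, \ref{lem: usc}, and~\ref{lem: continuous}. Let $(\varphi_e,h_e)$ be a table for $s(w[c,\bar y,\bar r])$. Let $E$ be the set of those $e$ for which $h_e(c,\bar r)\le0$ for all $\bar r$ and all $c>0$; for a truncation, use only the given $c$. By Lemma~\ref{lem: minimal}, the identity holds in $B(\F)$ iff
\[
\F\models\forall z\,\forall\bar y\bigvee_{e\in E}\varphi_e(z,\bar y).
\]
The table is constructed effectively, and $E$ is found by Tarski's decision procedure for the real field \cite{Tar51}.
\end{proof}

The \emph{literal reading} $\psi^{\lit}$ of a modal formula $\psi$ in negation normal form is the term obtained by replacing $\neg p$, $\top$, $\bot$ by $1-p$, $1$, $0$. Recall from \cite{GV06} that the negation of a Sahlqvist or inductive formula can be written as a formula $\alpha$ built by $\wedge,\vee,\Diamond$ from negative formulas and formulas $\nu_0\vee\Box(\nu_1\vee\dots\vee\Box(\nu_k\vee p)\cdots)$, where the $\nu_l$ are negative and the dependencies are acyclic.

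\begin{corollary}\label{cor: classical}
Let $\neg\alpha$ be a Sahlqvist or inductive formula, written as above, and let $\sigma$ be its classical first-order correspondent. Then $A\in\mbal$ satisfies $\alpha^{\lit}\le\frac12$ iff $A_*\models\sigma$.
\end{corollary}

\begin{proof}
The term $\alpha^{\lit}-\frac12$ is acyclic. On characteristic functions, $\psi^{\lit}$ is the characteristic function of the truth set of $\psi$. Conversely, an induction on $\psi$ shows that if $\psi^{\lit}(v)(x)>\frac12$, then $\psi$ is true at $x$ when each $p$ is interpreted as $\{v(p)>\frac12\}$. Thus, $\alpha^{\lit}\le\frac12$ holds in $B(\F)$ iff $\F$ validates $\neg\alpha$, iff $\F\models\sigma$. Now apply Theorem~\ref{thm: acyclic}.
\end{proof}

\section{Feedback}\label{sec: feedback}

In this section we prove the main result. A recursive term can be made acyclic by introducing a copy of each variable for each stage of the recursion. We show that when $\rho(M)\le1$, the copies can be merged again at an arbitrarily small cost.

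\begin{definition}
Let $s$ be a recursive term in the variables $\bar p$, let $K\ge1$, and let $\bar p^{\,0},\dots,\bar p^{\,K}$ be disjoint copies of $\bar p$.
\begin{enumerate}
\item The \emph{unrolling} $s_K(\bar p^{\,0},\dots,\bar p^{\,K})$ is obtained from $s$ by replacing each negative leaf $N$ by $N(\bar p^{\,K})$, and each box leaf $\beta$ with head $p$ by $\bigwedge_{i=1}^K\beta[p^i;\bar p^{\,i-1}]$.
\item The identity $s\le0$ \emph{unrolls} if for all $c,\varepsilon>0$ there is $K$ such that every $A\in\mbal$ satisfying $s\le0$ satisfies the truncation at $c$ of $s_K\le\varepsilon$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: unrolls}
If $s\le0$ unrolls, then it is equivalent in $\mbal$ to a set of truncated acyclic identities, and hence has a correspondent.
\end{lemma}

\begin{proof}
The terms $s_K-\varepsilon$ are acyclic. For each integer $c\ge1$, take the truncated identity that the definition provides for $c$ and $\varepsilon=1/c$. These identities follow from $s\le0$. They also imply it, because $s_K(v,\dots,v)=s(v)$ and each $v$ is a $c$-valuation for all large $c$. Since $B(\F)\in\mbal$, the sentences given by Theorem~\ref{thm: acyclic} together form a correspondent of $s\le0$.
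\end{proof}

Write $p\sim q$ if $p=q$ or if each of $p,q$ is reachable from the other along nonzero entries of $M$.

\begin{lemma}\label{lem: weights}
Let $\rho(M)\le1$ and $0<\theta<1$. There are weights $0<\omega_p\le\theta$ such that:
\begin{enumerate}
\item $\sum_{q\sim p}M_{pq}\omega_q\le(1+\theta)\omega_p$ for each $p$.
\item $\omega_q\le\theta\omega_p$ whenever $M_{pq}>0$ and $q\not\sim p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the diagonal block of $M$ on a $\sim$-class. Each nonzero entry of $L$ lies on a cycle, so $\rho(M)\le1$ forces $L$ to be real, with $\rho(L)\le1$. The vector $\omega=\sum_{j\ge0}(1+\theta)^{-j}L^j\mathbf 1$ is positive, and $L\omega=(1+\theta)(\omega-\mathbf 1)$. This gives (1), which is not affected by rescaling the weights of a class. Reachability partially orders the classes. We can therefore shrink them one after another to obtain (2) and $\omega_p\le\theta$.
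\end{proof}

\begin{proposition}\label{prop: merge}
Let $s$ have a gain matrix $M$ with $\rho(M)\le1$, and let $c,\varepsilon>0$. There are $K\ge1$ and weights $\omega_p>0$ with the following property. For all $c$-valuations $u_0,\dots,u_K$ on any frame, the valuation
\begin{equation}\label{eq: merge}
u(p)=\bigwedge_{i=1}^K\bigl(u_i(p)+(K-i)\omega_p\bigr)
\end{equation}
satisfies $s(u)\ge s_K(u_0,\dots,u_K)-\varepsilon$.
\end{proposition}

\begin{proof}
Let $0<\theta<1$. We write $O(\theta)$ for a constant multiple of $\theta$, where the constant depends only on $s$ and $c$. Take the weights of Lemma~\ref{lem: weights}, and choose $K$ with $K\omega_p\ge2c$ for all $p$. Since $-c\le u\le u_K$, we see that $u$ is a $c$-valuation. For each variable $q$,
\begin{equation}\label{eq: upper}
u(q)\le u_i(q)+(K-i)\omega_q\qquad(0\le i\le K).
\end{equation}
For $i\ge1$ this holds by definition, and for $i=0$ by the choice of $K$.

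Let $\beta$ be a box leaf with head $p$. We claim that
\begin{equation}\label{eq: leaf}
\beta(u)\ge\bigwedge_{i=1}^K\beta[u_i(p);u_{i-1}]-O(\theta).
\end{equation}
By \eqref{eq: paths}, it suffices to estimate the contribution of each path to $\beta(u)$. As in Remark~\ref{rem: Lipschitz}, $\beta^v_\pi(\lambda)$ is Lipschitz in $(v,\lambda)$ on bounded sets, uniformly in the frame and in $\pi$.

First let $\pi$ be blocked. By \eqref{eq: upper}, the $c$-valuation $u\vee u_{K-1}$ is within $\theta$ of $u_{K-1}$. Therefore,
\[
\beta^u_\pi(1)\ge\beta_\pi^{u\vee u_{K-1}}(1)\ge\beta_\pi^{u_{K-1}}(1)-O(\theta).
\]

Next let $\pi$ be full, with endpoint $z$. Choose $i\ge1$ at which the minimum defining $u(p)(z)$ is attained, and put $d=K-i+1$. Then
\[
u(p)(z)=u_i(p)(z)+(d-1)\omega_p.
\]
Since $u$ and $u_i$ are $c$-valuations, $(d-1)\omega_p\le2c$, and so $d\omega_p\le2c+1$. Let $Q$ be the set of variables $q$ with $M_{pq}>0$ and $q\not\sim p$. Define a $c$-valuation $v$ by
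\[
v(q)=\begin{cases}u(q)\vee u_{i-1}(q)&\text{if }q\in Q,\\ u_{i-1}(q)&\text{otherwise.}\end{cases}
\]
By \eqref{eq: upper}, $u(q)\le u_{i-1}(q)+d\omega_q$ for all $q$. For $q\in Q$, Lemma~\ref{lem: weights}(2) gives $d\omega_q\le\theta(2c+1)$. Thus, $v$ is within $\theta(2c+1)$ of $u_{i-1}$.

Let $v'$ be obtained from $v$ by adding $d\omega_q$ to $v(q)$ for each $q\notin Q$, so that $u\le v'$. By Lemma~\ref{lem: weights}(1),
\[
\sum_{q\notin Q}M_{pq}\,d\omega_q\le(1+\theta)d\omega_p.
\]
Put $\lambda=u(p)(z)-(1+\theta)d\omega_p$. Applying Definition~\ref{def: gain} to the variables outside $Q$, one at a time, yields
\[
\beta^u_\pi(u(p)(z))\ge\beta^{v'}_\pi\bigl(\lambda+(1+\theta)d\omega_p\bigr)\ge\beta^v_\pi(\lambda).
\]
Now $\lambda=u_i(p)(z)-\omega_p-\theta d\omega_p$ is within $\theta(2c+2)$ of $u_i(p)(z)$. Consequently,
\[
\beta^u_\pi(u(p)(z))\ge\beta_\pi^{u_{i-1}}(u_i(p)(z))-O(\theta).
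\]
This proves \eqref{eq: leaf}.

For a negative leaf $N$ we have $N(u)\ge N(u_K)$ because $u\le u_K$. The value of $s$ is an order preserving function of the values of its leaves, and is Lipschitz on bounded sets. Therefore, $s(u)\ge s_K(u_0,\dots,u_K)-O(\theta)$, and it remains to take $\theta$ small.
\end{proof}

\begin{theorem}\label{thm: main}
A recursive identity that has a gain matrix of spectral radius at most $1$ is canonical and has a first-order correspondent. If its constants and the finite entries of the matrix are rational, then the sentences of the correspondent can be enumerated effectively.
\end{theorem}

\begin{proof}
Let $A\in\mbal$ satisfy $s\le0$, and view $A$ as a subalgebra of $B(A_*)$. Given $c$ and $\varepsilon$, apply Proposition~\ref{prop: merge}. If the $c$-valuations $u_0,\dots,u_K$ take values in $A$, then so does the valuation $u$ of \eqref{eq: merge}. Therefore, $s_K(u_0,\dots,u_K)\le s(u)+\varepsilon\le\varepsilon$. Thus, the identity unrolls, and Lemma~\ref{lem: unrolls} applies. For rational data, the Lipschitz bounds, the weights, and $K$ are computable, and so are the sentences of Theorem~\ref{thm: acyclic}.
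\end{proof}

Since $A$ embeds in $B(A_*)$, we obtain the completeness half of Sahlqvist's theorem.

\begin{corollary}
Let $\Gamma$ be a set of identities as in Theorem~\ref{thm: main}. An identity follows from $\Gamma$ in $\mbal$ iff it holds in $B(\F)$ for every Kripke frame $\F$ satisfying the correspondents of $\Gamma$.
\end{corollary}

\begin{example}\label{ex: paths}
The identity $\Box(a-\Diamond a)\le0$ has gain matrix $(1)$. We show that it corresponds to the sentences
\[
\forall x\,\exists y_0\cdots\exists y_n\Bigl(\bigwedge_{i\le n}xRy_i\wedge\bigwedge_{i<n}y_iRy_{i+1}\Bigr)\qquad(n\ge1).
\]
If such a path exists at $x$, then
\[
n\cdot\Box(a-\Diamond a)(x)\le\sum_{i<n}\bigl(a(y_i)-a(y_{i+1})\bigr)\le2\|a\|.
\]
Thus, the sentences imply the identity. Conversely, suppose that the paths in $R[x]$ have bounded length. For $y\in R[x]$ let $a(y)$ be the number of points of a longest path in $R[x]$ starting at $y$, and let $a$ vanish elsewhere. Then $\Box(a-\Diamond a)(x)\ge1$.

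Neither a modal formula nor a single sentence defines this class. To see this, let $\F_n$ consist of a path $y_0R\cdots Ry_n$, a root whose successors are the $y_i$, and one further point which is a successor of itself and of each $y_i$. No $\F_n$ is in the class, but every nonprincipal ultraproduct of the $\F_n$ is. On the other hand, the frames refuting a given modal formula or sentence are closed under ultraproducts.
\end{example}

\begin{remark}
The weights of Lemma~\ref{lem: weights} come from the Collatz--Wielandt formula of Perron--Frobenius theory, and Example~\ref{ex: paths} is an instance of its max-plus version (see, e.g., \cite{GG04}). The substitution \eqref{eq: merge} passes from one valuation to another in small steps. A related idea appears in the characterization of first-order constraint satisfaction problems by Larose, Loten, and Tardif \cite{LLT07}.
\end{remark}

\section{The converse}\label{sec: converse}

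In this section we show that unrolling accounts for every canonical recursive identity, and that the bound in Theorem~\ref{thm: main} is exact. The first result is a boundedness theorem in the spirit of Barwise and Moschovakis \cite{BM78}.

\begin{theorem}\label{thm: converse}
For a recursive identity $s\le0$, the following are equivalent.
\begin{enumerate}
\item It is canonical.
\item It unrolls.
\item It is equivalent in $\mbal$ to a set of truncated acyclic identities.
\item It has a first-order correspondent.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) follow from Lemma~\ref{lem: unrolls} and Theorem~\ref{thm: acyclic}, and (4)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2). Suppose that (2) fails for $c$ and $\varepsilon$. For each $K$ there are $A_K\in\mbal$ satisfying $s\le0$ and $c$-valuations $u^K_0,\dots,u^K_K$ in $A_K$ with $s_K(u^K_0,\dots,u^K_K)\not\le\varepsilon$. Box terms preserve meets in the head and reverse order in the side terms. Therefore, replacing each $u^K_i$ by $\bigwedge_{j\ge i}u^K_j$ does not decrease $s_K$, and we may assume that $u^K_0\le\dots\le u^K_K$.

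Let $A$ be the algebra of bounded sequences in $\prod_KA_K$. Then $A\in\mbal$ and $A$ satisfies $s\le0$. Let $u_i$ be the valuation in $A$ whose $K$-th component is $u^K_{\min(i,K)}$. We regard $u_0\le u_1\le\cdots$ as continuous $c$-valuations on $A_*$. The continuous functions $s_K(u_0,\dots,u_K)$ decrease with $K$. Looking at the $K$-th component shows that each of them exceeds $\varepsilon$ somewhere. By compactness, there is a point $x$ of $A_*$ at which all of them are at least $\varepsilon$.

Let $w$ be the pointwise supremum of the $u_i$. We show that
\begin{equation}\label{eq: limit}
t(w)\ge\inf_Kt_K(u_0,\dots,u_K)
\end{equation}
for each recursive term $t$ occurring in the construction of $s$ from its leaves. If $N$ is negative, then Lemma~\ref{lem: Esakia}(1), applied to the valuations $-u_i$, gives $N(w)=\inf_iN(u_i)$. This settles the negative leaves. Applying the same fact to the side terms of a box leaf $\beta$ with head $p$, and using \eqref{eq: paths}, we obtain
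\[
\beta(w)=\inf_{i\ge1}\beta[w(p);u_{i-1}]\ge\inf_{i\ge1}\beta[u_i(p);u_{i-1}].
\]
This settles the box leaves. By Lemma~\ref{lem: Esakia}(1), increasing connectives and $\Diamond$ commute with infima of bounded decreasing sequences of continuous functions. Hence, \eqref{eq: limit} follows by induction.

Thus, $s(w)(x)\ge\varepsilon$. The identity holds in $C(A_*)$ and fails in $B(A_*)$, so it is not canonical.
\end{proof}

\begin{theorem}\label{thm: threshold}
For a square matrix $M$ with entries in $[0,\infty]$, the following are equivalent.
\begin{enumerate}
\item $\rho(M)\le1$.
\item Every recursive identity with gain matrix $M$ is canonical.
\item Every recursive identity with gain matrix $M$ defines an elementary class of Kripke frames.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm: main} gives (1)$\Rightarrow$(2), and Theorem~\ref{thm: converse} gives (2)$\Rightarrow$(3).

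(3)$\Rightarrow$(1). Suppose that $\rho=\rho(M)>1$. A matrix that lies above a gain matrix is again a gain matrix, so we may assume that $M$ is real. By the Perron--Frobenius theorem, $M\omega=\rho\omega$ for some nonzero $\omega\ge0$. Let $I$ be the support of $\omega$, and put
\[
s=\bigwedge_{p\in I}\Box\Bigl(p-\sum_{q\in I}M_{pq}(\Box q\wedge\omega_q)\Bigr)\ \wedge\ \Diamond\bigvee_{p\in I}(-p).
\]
By Example~\ref{ex: gain}(2), $M$ is a gain matrix of $s$. We show that $s\le0$ holds in $B(\F)$ iff $\F$ validates L\"ob's axiom. Since the frames for that axiom do not form an elementary class \cite[Sec.~3.2]{BRV01}, this completes the proof.

Suppose that $s(v)(x)>0$, and let $U$ be the set of points at which $v(p)\ge0$ for all $p\in I$. If $y\in R[x]$ and $R[y]\subseteq U$, then $\Box v(q)(y)\ge0$ for all $q\in I$, so the first conjunct gives $y\in U$. The second conjunct gives $R[x]\not\subseteq U$. Thus, $U$ refutes L\"ob's axiom at $x$.

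Conversely, let $U$ refute L\"ob's axiom at $x$. Let $v(p)$ be $2\rho\omega_p$ on $U$ and $-\omega_p$ elsewhere. At points of $U$, the term inside the box for $p$ is at least $\rho\omega_p$. A point of $R[x]\setminus U$ has a successor outside $U$, so there this term equals $(\rho-1)\omega_p$. Since $R[x]\not\subseteq U$, we conclude that $s(v)(x)>0$.
\end{proof}

\begin{example}
Above the threshold, recursive identities also detect the topology. Let $\gamma>1$. The identity
\[
\Box\bigl(a-(\gamma a\wedge1)\bigr)\wedge\Diamond a\wedge\Diamond(-a)\le0
\]
has gain matrix $(\gamma)$. We have $\lambda>\gamma\lambda\wedge1$ iff $\lambda\notin[0,1]$. Therefore, the identity fails in $C(\F)$ iff some continuous function maps some $R[x]$ into $\RR\setminus[0,1]$ and takes both signs there. By Urysohn's lemma, it holds in $C(\F)$ iff every nonempty $R[x]$ is connected.
\end{example}

\section{Arbitrary first-order conditions}\label{sec: Fine}

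In this section we allow arbitrary sets of identities, and extend the theorems of Fine \cite{Fin75} and Goldblatt and Thomason \cite{GT75} to $\mbal$. The proof follows the classical pattern. We use the fact that the ultrafilter extension of a frame $\F$ is a bounded morphic image of an ultrapower of $\F$ \cite[Thm.~3.17]{BRV01}. By \cite[Sec.~6]{BCM22}, the ultrafilter extension is $B(\F)_*$, since $B(\F)$ is clean and uniformly complete and its idempotents form the powerset algebra of $\F$.

\begin{theorem}\label{thm: Fine}
Let $\mathcal K$ be a class of Kripke frames closed under ultraproducts, and let $\overline{\mathcal K}$ be its closure under generated subframes, bounded morphic images, and disjoint unions. Let $\Gamma$ be the set of identities that hold in $B(\F)$ for all $\F\in\mathcal K$. For $A\in\mbal$, the following are equivalent.
\begin{enumerate}
\item $A$ satisfies $\Gamma$.
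\item $A_*\in\overline{\mathcal K}$.
\item $B(A_*)$ satisfies $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under $B$, the three constructions become quotients, subalgebras, and algebras of bounded families. This gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2). Fix a point $x$ of $A_*$. Take a variable $p_f$ for each continuous $f:A_*\to[0,1]$, and let $e(p_f)=f$. For a nonempty finite set $\Phi$ of terms and $\varepsilon>0$, consider the identity
\[
\varepsilon\le\bigvee_{t\in\Phi}|t-t(e)(x)|,
\]
with all variables truncated to $[0,1]$. It fails in $C(A_*)$, so it is not in $\Gamma$. Thus, for each $i=(\Phi,\varepsilon)$ there are $\F_i\in\mathcal K$, a $[0,1]$-valued valuation $v_i$, and a point $z_i$ at which it fails. Let $\F\in\mathcal K$ be the ultraproduct of the $\F_i$ by an ultrafilter containing all tails of the directed set of indices. Define $v(p)([y_i])=\lim v_i(p)(y_i)$ along this ultrafilter. By induction, $t(v)([y_i])=\lim t(v_i)(y_i)$ for all terms $t$. In particular, $t(v)(z)=t(e)(x)$ for all $t$, where $z=[z_i]$.

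Regard $v$ as a continuous valuation on $\mathfrak G=B(\F)_*\in\overline{\mathcal K}$, and $z$ as a point of $\mathfrak G$. For points $y$ of $\mathfrak G$ and $x'$ of $A_*$, write $y\approx x'$ if $t(v)(y)=t(e)(x')$ for all $t$. This relation is a partial function, since the functions $f$ separate points. Let $y\approx x'$ and $yRy_1$. For finite $\Phi$, put $d=\bigvee_{t\in\Phi}|t-t(v)(y_1)|$. Then $\Box d$ vanishes at $y$, and hence at $x'$. Therefore, $d(e)$ vanishes at some successor of $x'$. By compactness, $x'$ has a successor $x_1$ with $y_1\approx x_1$. The same argument works with the two frames interchanged.

Thus, $\approx$ is a bounded morphism from a generated subframe of $\mathfrak G$ onto a generated subframe of $A_*$ containing $x$. As $x$ varies, $A_*$ is a bounded morphic image of the disjoint union of these subframes.
\end{proof}

In particular, if an elementary class is closed under the three constructions, then membership of $A_*$ in it is expressed by a set of identities in $A$.

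\section{Topological obstructions}\label{sec: topology}

In this section we show that Corollary~\ref{cor: classical} does not extend to all canonical first-order definable formulas. For convenience we allow finitely many modal operators, each given by its own continuous relation.

Consider the formula
\[
\alpha=\bigwedge_{i=1}^4\Box_ip_i\ \wedge\ \Box_0\bigvee_{i=1}^4p_i\ \wedge\ \Box_0\bigvee_{i=1}^4\neg p_i.
\]
On both Kripke frames and descriptive frames, $\neg\alpha$ is valid iff $\bigcap_{i=0}^4R_i[x]\ne\varnothing$ for all $x$. Indeed, a common successor makes $\alpha$ false at $x$. If there is none, choose sets $U_i\supseteq R_i[x]$, clopen in the descriptive case, with $R_0[x]\cap U_1\cap\dots\cap U_4=\varnothing$. After adding the complement of $U_1\cup\dots\cup U_4$ to $U_1$, they satisfy $\alpha$ at $x$.

We call a compact Hausdorff frame \emph{polyhedral} if its space and its relations are compact polyhedra with rational vertices. By \cite{Tar51}, the truth of a first-order sentence in a given polyhedral frame is decidable.

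\begin{theorem}\label{thm: undecidable}
It is undecidable whether the fixed identity $\alpha^{\lit}\le\frac12$ holds in $C(\F)$ for a given polyhedral frame $\F$ on a space of dimension $4$.
\end{theorem}

\begin{proof}
Let $S$ be the boundary of the standard simplex in $\RR^4$, which is a $2$-sphere. By \cite[Thm.~1.1]{CKMVW14}, the following problem is undecidable: given a $4$-dimensional finite simplicial complex $X$, a subcomplex $L$, and a simplicial map $f:L\to S$, does $f$ have a continuous extension $X\to S$?

Given an instance, put $L_i=\{z\in L\mid f_i(z)=0\}$, $R_0=X\times X$, and $R_i=X\times L_i$. These relations are continuous. Writing $a_i=p_i-\frac12$, we see that the identity fails iff there are $a_1,\dots,a_4\in C(X)$ such that $a_i>0$ on $L_i$ and $\min_ia_i<0<\max_ia_i$ everywhere.

If $h:X\to S$ extends $f$, then the functions $a_i=\frac14-h_i$ have these properties. Conversely, given such functions, $h_i=a_i^-/\sum_ja_j^-$ defines a continuous map $h:X\to S$. Each $z\in L$ lies in some $L_i$, and then $f_i(z)=h_i(z)=0$. Hence, the segment from $f(z)$ to $h(z)$ lies in $S$, and $f$ is homotopic to the restriction of $h$. By the homotopy extension property, $f$ extends to $X$.
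\end{proof}

By the polymodal form of Corollary~\ref{cor: classical}, the first-order condition above is still expressed by a different identity, since it also corresponds to the Sahlqvist formula $\bigwedge_i\Box_ip_i\to\Diamond_0\bigwedge_ip_i$. We next give conditions for which no such repair is possible.

Let $G$ be a finite group. We view a nonempty $G$-space as a frame with the universal relation and the graphs of the elements of $G$. Thus, $\Box f=\inf f$ and $(\Box_gf)(x)=f(gx)$. On $G$-sets and on Stone $G$-spaces, the formula
\[
\Diamond\bigwedge_{g\in G}(p\leftrightarrow\Box_gp)
\]
is valid iff there is a fixed point. For, it fails iff some set, clopen in the Stone case, splits every orbit. Such a set exists if there is no fixed point. This is clear for $G$-sets. In the Stone case, each orbit is split by a clopen set $U$, and the orbits split by $U$ form an invariant clopen set. By compactness, finitely many such $U$ can be patched along an invariant clopen partition.

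We use two results of equivariant topology. The first is the Borsuk--Ulam theorem for a group of prime order: if it acts freely on $S^m$ and $S^n$ and $m>n$, then there is no equivariant map $S^m\to S^n$ \cite{Dol83}. The second is Oliver's theorem on separating families \cite{Oli76}, applied to the family of all proper subgroups: a nontrivial finite perfect group $G$ acts on a disk $D$ so that $D^G=\varnothing$ and $D^H$ is contractible for each proper subgroup $H$.

\begin{theorem}\label{thm: perfect}
Let $G$ be a finite group. Among compact Hausdorff $G$-spaces, those with a fixed point are defined by a set of identities. If $G$ is perfect, then one identity suffices. Otherwise no set of identities in finitely many variables suffices.
\end{theorem}

\begin{proof}
We may assume that $G$ is nontrivial. Let $\iota_k$ be the identity
\[
\Box\bigvee_{i\le k}\bigvee_{g\in G}|a_i-\Box_ga_i|=0.
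\]
It fails in $C(X)$ iff there is a continuous $a:X\to\RR^k$ that is constant on no orbit. By compactness and Urysohn's lemma, such a map exists for some $k$ iff $X$ has no fixed point. Thus, the $\iota_k$ define the class.

Let $G$ act on $(\RR^k)^G$ by $(hy)(g)=y(gh)$. Let $S_k$ be the unit sphere in the orthogonal complement of the constant functions. It is a finite $G$-CW complex without fixed points. Each continuous $a:X\to\RR^k$ gives an equivariant map $\widehat a:X\to(\RR^k)^G$ by $\widehat a(x)(g)=a(gx)$. If $a$ is constant on no orbit, then projecting and normalizing yields an equivariant map $X\to S_k$.

Suppose that $G$ is perfect, and let $D\subseteq\RR^d$ be Oliver's disk. Since $D^H$ is contractible for each proper subgroup $H$, an equivariant map $S_k\to D$ can be built cell by cell. Therefore, every $X$ without fixed points has an equivariant map to $D$. Because $D^G=\varnothing$, this map is constant on no orbit, and so $\iota_d$ fails in $C(X)$. Thus, $\iota_d$ alone defines the class.

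Suppose that $G$ is not perfect, and let $N$ be a normal subgroup of prime index $\ell$. Assume that identities in $k$ variables define the class. Choose an odd $m\ge k(\ell-1)$, and let $G$ act on $S^m$ through a free action of $G/N$. One of the identities fails in $C(S^m)$, under a valuation $a:S^m\to\RR^k$. Let $Y=\widehat a(S^m)$. Composition with $\widehat a$ embeds $C(Y)$ in $C(S^m)$, preserves all the operators, and has the coordinates of $a$ in its image. Therefore, the identity fails in $C(Y)$, and so $Y$ has no fixed point. This means that $a$ is constant on no orbit. We obtain an equivariant map from $S^m$ to $(S_k)^N$. The latter is a sphere of dimension $k(\ell-1)-1<m$ on which $G/N$ acts freely, contradicting the Borsuk--Ulam theorem.
\end{proof}

\section{Concluding Remarks}

We close with some comments on the scope of these results and on questions that they leave open.

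\begin{remark}
\begin{enumerate}
\item[]
\item The substitution \eqref{eq: merge} uses only meets and the addition of constants. Therefore, Theorem~\ref{thm: main} also applies to multiplication-free identities in the modal vector lattices of \cite[Sec.~8]{BCM22}. In $\ell$-groups and MV-algebras small constants need not be available, and our argument does not cover these algebras.

\item Theorem~\ref{thm: threshold} is exact for matrices, but $\rho(M)\le1$ is not necessary for an individual identity to be canonical. The proof of Proposition~\ref{prop: merge} uses $M$ only through the weights of Lemma~\ref{lem: weights}. This suggests replacing $M$ by an order preserving homogeneous map as in \cite{GG04}, which would give better bounds for side terms such as $-(p\wedge q)$.

\item Theorem~\ref{thm: perfect} determines, for one family of first-order conditions, when finitely many identities suffice. The answer turns on the existence of a finite-dimensional space to which all counterexamples map. We do not know whether there is such a criterion for all the classes of Theorem~\ref{thm: Fine}.
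\end{enumerate}
\end{remark}

\end{document}
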